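\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\mc}{\mathcal}

\begin{document}

\title[Toric principal bundles by parallel transport]{A short proof of the
classification of equivariant principal bundles over nonsingular toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of the Biswas--Dey--Poddar classification, in its
corrected form, of holomorphic and algebraic torus equivariant principal
$G$-bundles over a nonsingular toric variety, for every complex linear algebraic
group $G$. The equivariant Oka principle is replaced by radial parallel transport
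for an averaged connection.
\end{abstract}

\maketitle

\section{Introduction}

Let $T=(\CC^*)^n$, and let $X$ be a nonsingular toric variety for $T$ with fan
$\Xi$. We regard $T$ as the open orbit of $X$, and write $x_0\in X$ for its
identity element. Let $G\subset{\rm GL}(r,\CC)$ be a linear algebraic group. We do
not assume that $X$ is complete, or that $G$ is connected or reductive.

A holomorphic (resp. algebraic) principal $G$-bundle $\mc{E}\to X$ is
$T$-equivariant if it carries a holomorphic (resp. algebraic) left action of $T$
that lifts the action on $X$ and commutes with the right action of $G$. Algebraic
bundles are only required to be locally trivial in the \'etale topology.

Extending work of Kaneyama \cite{Kan} on vector bundles, Biswas, Dey and Poddar
\cite[Theorem 3.2]{BDP} described these bundles by admissible collections
$\{\rho_\sigma,P(\tau,\sigma)\}$ of homomorphisms $T\to G$ and elements of $G$.
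Our purpose is to give a simpler proof of their classification, in both the
holomorphic and the algebraic case; see Theorem \ref{class}.

The statement printed in \cite{BDP} needs a correction, because the equivalence
relation imposed there on admissible collections is too fine. The correction is
due to Dasgupta, Khan, Biswas, Dey and Poddar
\cite[Definition 3.4 and Theorem 3.5]{DKBDP}. We prove the corrected statement.
Example \ref{ex} shows that the uncorrected one is false.

The difficulty of the theorem lies in showing that a $(\CC^*)^d$-equivariant
bundle over $\CC^d$ is equivariantly trivial. In \cite{BDP} this is quoted from
the equivariant Oka principle of Heinzner and Kutzschebauch \cite{HK}. We prove it
directly in Lemma \ref{key}, as follows. On a small polydisc, average a
holomorphic connection over the compact torus. Parallel transport along the rays
from the origin then gives a section that is equivariant for the compact torus. By
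the identity theorem it is equivariant for the complex torus, which spreads it over
all of $\CC^d$. Besides averaging and the identity theorem, this uses only the
holomorphic dependence of solutions of a linear differential equation on
parameters. We do not even need to know beforehand that the bundle is trivial over
$\CC^d$.

The other proofs that we know of use deeper results or cover fewer cases. The
extension to singular toric varieties in \cite{ESP} also rests on \cite{HK}. So
does Stelzig's comparison of holomorphic and algebraic toric vector bundles. He
asks in \cite[Section 3]{Ste} for a direct derivation over $\CC^d$, and
Lemma \ref{key} provides one. For abelian $G$, Dey and Poddar \cite{DP} combine
Grauert's Oka principle with a study of Laurent series. For algebraic bundles with
reductive $G$ there is a proof by \'etale slices \cite[Theorem 4.1]{Tan}; see also
\cite[Lemma 1.7]{Hei} and the lifting theorems for bundles on stacks in
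\cite{Wed}. These algebraic methods, unlike ours, work over other fields, but they
do not treat holomorphic bundles.

The ingredients of our argument are classical. Averaging near a fixed point goes
back to H.~Cartan and Bochner \cite{Boc}, and it occurs as a local step in
equivariant Oka theory \cite[Section 3]{KLS}. Parallel transport for an invariant
connection is a standard way to prove homotopy invariance of smooth equivariant
bundles, and torus equivariant connections on $\CC^2$ are transported along lines
in \cite{Kap}. Closest in outline is the work of Cui and Gholampour \cite{CG} on
continuous and smooth vector bundles: they average a trivialization near the fixed
point and extend it by the torus action. An average of $G$-valued maps need not be
$G$-valued, and this is why we average a connection instead. The passage from
$\CC^d$ to affine charts, the deduction of the algebraic case from the holomorphic
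one, and the gluing follow the ideas of \cite{BDP} and \cite{DKBDP}. All of these
steps are proved below.

\section{Distinguished sections by parallel transport}\label{sds}

For a cone $\sigma\in\Xi$ of dimension $d$, let $X_\sigma$ be its affine chart,
and let $T_\sigma\subset T$ be the stabilizer of the points of the closed orbit in
$X_\sigma$. As in \cite{BDP}, we fix a homomorphism $\pi_\sigma:T\to T_\sigma$ of
algebraic groups that is the identity on $T_\sigma$. Let $T'_\sigma$ be its kernel.
Since $X$ is nonsingular, the primitive generators of $\sigma$ identify $T_\sigma$
with $(\CC^*)^d$, and
\begin{equation}\label{chart}
T\,=\,(\CC^*)^d\times T'_\sigma\ \subset\ \CC^d\times T'_\sigma\,=\,X_\sigma\,,
\end{equation}
with $T$ acting by coordinatewise multiplication \cite[Section 2.1]{Ful}. An
identity between continuous maps that holds on the dense torus holds everywhere;
we use this freely.

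\begin{defn}[cf. {\cite[Definition 2.5]{BDP}}]
A section $s$ of $\mc{E}$ over $X_\sigma$ is distinguished if there is a
holomorphic homomorphism $\rho:T\to G$, factoring through $\pi_\sigma$, such that
\begin{equation}\label{dist}
t\,s(x)\,=\,s(tx)\cdot\rho(t)\qquad\text{for all } t \text{ and } x\,.
\end{equation}
\end{defn}

We first record three standard facts.

\begin{lemma}\label{std}\mbox{}
\begin{enumerate}
\item[(a)] Let $\Omega\subset(\CC^*)^d$ be a connected open set containing an orbit
of $(S^1)^d$. A holomorphic function on $\Omega$ that is constant on this orbit is
constant.
\item[(b)] Every holomorphic homomorphism $\rho:T\to G$ is algebraic.
\item[(c)] A holomorphic map from $X_\sigma$ to an affine variety is algebraic if
its restriction to $T$ is algebraic.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Near a point $a$ of the orbit use the coordinates
$w\mapsto(a_1e^{iw_1},\ldots,a_de^{iw_d})$. The function is constant for real $w$,
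so its Taylor series at $w=0$ is constant.

(b) A representation of $(S^1)^n$ is a sum of characters, and these are Laurent
monomials. So the matrix entries of $\rho$ agree with Laurent polynomials on
$(S^1)^n$, and hence on $T$ by (a).

(c) In the coordinates \eqref{chart}, each component of the map is a Laurent
polynomial. Being holomorphic on $X_\sigma$, it contains no negative power of the
first $d$ coordinates.
\end{proof}

The next lemma takes the place of the equivariant Oka principle.

\begin{lemma}\label{key}
Let $\mc{E}$ be a $(\CC^*)^d$-equivariant holomorphic principal $G$-bundle over
$\CC^d$. Then there are a holomorphic section $s:\CC^d\to\mc{E}$ and a holomorphic
homomorphism $\rho:(\CC^*)^d\to G$ satisfying \eqref{dist}.
\end{lemma}

\begin{proof}
Choose a point $e$ in the fiber over $0$. The equation $te=e\cdot\rho(t)$ defines
a holomorphic homomorphism $\rho$. Choose a polydisc $D$ centered at $0$, small
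enough that there is a holomorphic trivialization $\mc{E}|_D\cong D\times G$, and
let $\omega_0=g^{-1}dg$ be the connection form of the product connection. The
compact torus $K=(S^1)^d$ acts on $\mc{E}|_D$. Put
$$
\omega\,=\,\int_K k^*\omega_0\;dk\,,
$$
where $dk$ is the Haar measure of mass one. A connection form is a $G$-equivariant
${\rm Lie}(G)$-valued $1$-form that restricts to the Maurer--Cartan form on each
fiber. Each $k^*\omega_0$ has these properties, and they pass to the average. Thus
$\omega$ is a $K$-invariant holomorphic connection on $\mc{E}|_D$.

For $x\in D$, let $\gamma_x$ be the horizontal lift of the segment $u\mapsto ux$,
$0\le u\le1$, that starts at $e$. Put $s_0(x)=\gamma_x(1)$. In the trivialization
we have $\omega=g^{-1}dg+g^{-1}\big(\sum_jA_j\,dx_j\big)g$ with holomorphic maps
$A_j:D\to{\rm Lie}(G)$, and $\gamma_x(u)=(ux,g(u))$, where
$$
g'(u)\,=\,-\Big(\sum_j x_jA_j(ux)\Big)\,g(u)\,.
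$$
This linear equation depends holomorphically on $x$, and $g(0)$ is independent of
$x$. Hence $s_0$ is a holomorphic section over $D$. For $k\in K$, the paths
$k\gamma_x$ and $\gamma_{kx}\cdot\rho(k)$ are horizontal lifts of the same segment,
and both start at $ke=e\cdot\rho(k)$. They therefore coincide, and their endpoints
give
\begin{equation}\label{compact}
k\,s_0(x)\,=\,s_0(kx)\cdot\rho(k)\,.
\end{equation}

On the connected set $\Omega=D\cap(\CC^*)^d$ consider the holomorphic map
$$
t\,\longmapsto\,t^{-1}s_0(t)\cdot\rho(t)\,.
$$
It takes values in the fiber over $(1,\ldots,1)$, which is a copy of the matrix
group $G$, and it is $K$-invariant by \eqref{compact}. By Lemma \ref{std}(a) it has
a constant value $z$. So the section $s(t)=tz\cdot\rho(t)^{-1}$ over $(\CC^*)^d$,
which satisfies \eqref{dist} by its definition, agrees with $s_0$ on $\Omega$. For
any $a\in(\CC^*)^d$, it follows that $x\mapsto a\,s_0(a^{-1}x)\cdot\rho(a)^{-1}$
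extends $s$ holomorphically over $aD$. The sets $aD$ cover $\CC^d$. By density the
extensions agree on overlaps, and \eqref{dist} holds on $\CC^d$.
\end{proof}

\begin{lemma}\label{cone}
Every $T$-equivariant holomorphic (resp. algebraic) principal $G$-bundle $\mc{E}$
over $X_\sigma$ has a holomorphic (resp. algebraic) distinguished section.
\end{lemma}

\begin{proof}
Lemma \ref{key} gives a holomorphic section $s_1$ over
$\CC^d\times\{1\}\subset X_\sigma$ and a homomorphism $\rho_1:T_\sigma\to G$
satisfying \eqref{dist}. Put $s(x,y)=y\,s_1(x)$ for
$(x,y)\in\CC^d\times T'_\sigma$. For $t=(t_1,t_2)\in T_\sigma\times T'_\sigma$,
$$
t\,s(x,y)\,=\,t_2y\,s_1(t_1x)\cdot\rho_1(t_1)\,=\,s(t_1x,t_2y)\cdot\rho_1(t_1)\,.
$$
So $s$ is distinguished, with $\rho=\rho_1\circ\pi_\sigma$.

Suppose $\mc{E}$ is algebraic. Its total space is affine, because $G$ and
$X_\sigma$ are affine and affineness of a morphism is \'etale local on the base.
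On $T$ the section $s(t)=t\,s(x_0)\cdot\rho(t)^{-1}$ is algebraic by
Lemma \ref{std}(b). Hence $s$ is algebraic by Lemma \ref{std}(c).
\end{proof}

\section{Admissible collections and the classification}\label{sec3}

In the following definition and theorem, $\sigma,\tau,\delta$ range over the
maximal cones of $\Xi$. We say that an algebraic map $T\to G$ extends over
$X_\sigma$, or over $X_\sigma\cap X_\tau=X_{\sigma\cap\tau}$, if it extends to a
holomorphic map from that set to $G$. By Lemma \ref{std}(c) the extension is then
algebraic.

\begin{defn}\label{adm}
A family $\{\rho,P\}=\{\rho_\sigma,P(\tau,\sigma)\}$ of holomorphic (equivalently,
algebraic) homomorphisms $\rho_\sigma:T\to G$ and elements $P(\tau,\sigma)\in G$
is an admissible collection if, for all $\sigma,\tau,\delta$,
\begin{enumerate}
\item $\rho_\sigma$ factors through $\pi_\sigma$;
\item $t\mapsto\rho_\tau(t)P(\tau,\sigma)\rho_\sigma(t)^{-1}$ extends over
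$X_\sigma\cap X_\tau$;
\item $P(\sigma,\sigma)=1_G$ and
$P(\tau,\sigma)P(\sigma,\delta)P(\delta,\tau)=1_G$.
\end{enumerate}
We call $\{\rho,P\}$ and $\{\rho',P'\}$ equivalent if there are elements
$g_\sigma\in G$ such that, for all $\sigma,\tau$,
\begin{enumerate}
\item[(i)] $t\mapsto\rho_\sigma(t)\,g_\sigma\,\rho'_\sigma(t)^{-1}$ extends over
$X_\sigma$;
\item[(ii)] $P'(\tau,\sigma)=g_\tau^{-1}P(\tau,\sigma)\,g_\sigma$.
\end{enumerate}
\end{defn}

The admissible collections are those of \cite{BDP}. The equivalence is that of
\cite{DKBDP}, written more briefly; see Remark \ref{compare}.

\begin{theorem}[\cite{BDP}, \cite{DKBDP}]\label{class}
For every nonsingular toric variety $X$ and every complex linear algebraic group
$G$, gluing defines a bijection from the equivalence classes of admissible
collections onto the isomorphism classes of $T$-equivariant holomorphic
(resp. algebraic) principal $G$-bundles over $X$.
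\end{theorem}

\begin{proof}
Given an admissible collection, let $\phi_{\tau\sigma}$ be the extension in (2).
The identities
$$
\phi_{\sigma\sigma}=1_G\,,\qquad
\phi_{\tau\sigma}\phi_{\sigma\delta}\phi_{\delta\tau}=1_G\,,\qquad
\phi_{\tau\sigma}(tx)\rho_\sigma(t)=\rho_\tau(t)\phi_{\tau\sigma}(x)
$$
hold on $T$, hence wherever they are defined. By the first two, identifying
$(x,h)\in X_\sigma\times G$ with $(x,\phi_{\tau\sigma}(x)h)\in X_\tau\times G$
produces an algebraic principal $G$-bundle $E(\rho,P)$ over $X$. By the third, the
actions $t(x,h)=(tx,\rho_\sigma(t)h)$ on the charts make it $T$-equivariant.

Every equivariant bundle $\mc{E}$ arises in this way. Indeed, Lemma \ref{cone}
gives distinguished sections $s_\sigma$, with homomorphisms $\rho_\sigma$
satisfying (1). Define $P$ by $s_\sigma(x_0)=s_\tau(x_0)\cdot P(\tau,\sigma)$, so
that (3) holds. By \eqref{dist},
$$
s_\sigma(t)\,=\,t\,s_\sigma(x_0)\cdot\rho_\sigma(t)^{-1}
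\,=\,s_\tau(t)\cdot\rho_\tau(t)P(\tau,\sigma)\rho_\sigma(t)^{-1}
\qquad(t\in T)\,.
$$
Thus the transition function between $s_\sigma$ and $s_\tau$ is the extension
required in (2), and the maps $(x,h)\mapsto s_\sigma(x)\cdot h$ glue to an
equivariant isomorphism $E(\rho,P)\to\mc{E}$.

Finally, an equivariant isomorphism $E(\rho',P')\to E(\rho,P)$ has the form
$(x,h)\mapsto(x,f_\sigma(x)h)$ in the charts, and maps $f_\sigma:X_\sigma\to G$
define one exactly when
$$
f_\sigma(tx)\rho'_\sigma(t)=\rho_\sigma(t)f_\sigma(x)
\qquad\text{and}\qquad
f_\tau\,\phi'_{\tau\sigma}=\phi_{\tau\sigma}f_\sigma\,.
$$
It suffices to test these equations on $T$. With $g_\sigma=f_\sigma(x_0)$, the
first says that $f_\sigma(t)=\rho_\sigma(t)g_\sigma\rho'_\sigma(t)^{-1}$ for
$t\in T$. The second then says that
$g_\tau P'(\tau,\sigma)=P(\tau,\sigma)g_\sigma$. So, in either category, an
isomorphism exists if and only if there are $g_\sigma$ satisfying (i) and (ii).
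\end{proof}

\begin{remark}
The proof shows that every $T$-equivariant holomorphic principal $G$-bundle over
$X$ is isomorphic to an algebraic one, as in \cite[Remark 3.3]{BDP}. It also shows
that equivariant holomorphic isomorphisms between algebraic bundles are algebraic.
\end{remark}

\begin{remark}\label{compare}
In \cite[Definition 3.4]{DKBDP}, where $g_\sigma$ is called $\beta_\sigma$,
condition (i) is replaced by the following: there is $\alpha_\sigma\in G$ such that
$\rho'_\sigma=\alpha_\sigma^{-1}\rho_\sigma\alpha_\sigma$ and
$\rho_\sigma g_\sigma\alpha_\sigma^{-1}\rho_\sigma^{-1}$ extends over $X_\sigma$.
Multiplying this map on the right by $\alpha_\sigma$ gives (i). Conversely, let
$f_\sigma$ be the extension in (i), and let $\alpha_\sigma$ be its value at a point
fixed by $T_\sigma$. The identity
$f_\sigma(tx)\rho'_\sigma(t)=\rho_\sigma(t)f_\sigma(x)$ gives
$\alpha_\sigma\rho'_\sigma=\rho_\sigma\alpha_\sigma$ on $T_\sigma$, hence on $T$ by
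(1). Then $f_\sigma\alpha_\sigma^{-1}$ extends
$\rho_\sigma g_\sigma\alpha_\sigma^{-1}\rho_\sigma^{-1}$. So the two relations
are the same.
\end{remark}

In \cite[Definition 3.1]{BDP}, condition (i) reads
$\rho'_\sigma=g_\sigma^{-1}\rho_\sigma g_\sigma$, which means that $f_\sigma$ is
constant. With that relation gluing is still well defined on classes and
surjective, but there may be no bijection at all.

\begin{example}\label{ex}
Let $G={\rm GL}(2,\CC)$ and $X=\mathbb{P}^1$, with charts
$X_\sigma={\rm Spec}\,\CC[t]$ and $X_\tau={\rm Spec}\,\CC[t^{-1}]$. For $c\in\CC$
consider the admissible collection
$$
\rho_\sigma(t)=\rho_\tau(t)=\begin{pmatrix}t&0\\0&1\end{pmatrix},\qquad
P(\tau,\sigma)=\begin{pmatrix}1&c\\1&1+c\end{pmatrix}.
$$
If two of these are equivalent in the sense of \cite{BDP}, then $g_\sigma$ and
$g_\tau$ are diagonal. Diagonal factors do not change the number
$P_{12}P_{21}/\det P=c$, where $P=P(\tau,\sigma)$. So that relation has
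uncountably many classes.

However, there are only countably many isomorphism classes of bundles. Indeed, up
to equivalence any $\rho_\sigma$ and $\rho_\tau$ are diagonal, which leaves
countably many pairs. For each pair, (i) holds with $\rho'=\rho$ for all $g_\sigma$
in one of the two triangular Borel subgroups, and likewise for $g_\tau$. By the
Bruhat decomposition, $P(\tau,\sigma)$ lies in one of two double cosets of these
subgroups.
\end{example}

\begin{remark}
The same argument removes the Oka principle from the classification of algebraic
bundles over singular toric varieties \cite[Theorem 3.5]{DKBDP}. Here all
extensions are taken to be algebraic, and only Lemma \ref{cone} needs comment.
Splitting off $T'_\sigma$ as in its proof, we may assume that $\dim\sigma=n$. The
$m$ rays of $\sigma$ define a surjective toric morphism $q:\CC^m\to X_\sigma$, and
$\CC[X_\sigma]=\CC[x_1,\ldots,x_m]^H$, where $H$ is the kernel of
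$(\CC^*)^m\to T$ \cite[Theorem 2.1]{Cox}. Take an algebraic distinguished section
of $q^*\mc{E}$. Its homomorphism is trivial on $H$, since $H$ acts trivially on the
fiber over $0$. So the induced map from $\CC^m$ to the affine variety $\mc{E}$ is
$H$-invariant, and it descends to a distinguished section over $X_\sigma$.
\end{remark}

\end{document}
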